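\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Bounded remainder sets by telescoping]{Bounded remainder sets for the continuous irrational rotation: a proof by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grepstad and Larcher proved that, for almost all slopes $\alpha$, the continuous rotation of the unit square has bounded remainder on all polygons without an edge of slope $\alpha$ and on all $C^2$ convex sets of positive curvature. We give a short, self-contained proof of both statements under the original condition on the continued fraction of $\alpha$. It rests on one double sum that telescopes in either index, and it uses no Fourier analysis. The same argument shows that each convex set has bounded remainder for almost all slopes, which answers a question of Grepstad and Larcher.
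\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the time that a line of irrational slope, wrapped around the square $I^2=[0,1)^2$, spends in a given set. We write $\lambda$ for Lebesgue measure and $\chi_S$ for the indicator function of $S$.

\begin{definition}
Given an irrational $\alpha>0$ and $\vx=(x_1,x_2)\in I^2$, the curve
\[
 t\mapsto(\{x_1+t\},\{x_2+\alpha t\}),\qquad t\geq0,
\]
is called the \emph{continuous irrational rotation} of slope $\alpha$ started at $\vx$.
\end{definition}

\begin{definition}
A measurable $S\subset I^2$ is a \emph{bounded remainder set} for $(\alpha,\vx)$ if
\[
 \Delta_T(S,\alpha,\vx)=\int_0^T\chi_S(\{x_1+t\},\{x_2+\alpha t\})\,dt-T\lambda(S)
\]
is a bounded function of $T>0$.
\end{definition}

For rotations in discrete time such sets are exceptional; see Kesten \cite{kesten} and Grepstad and Lev \cite{grlev}. In continuous time they are plentiful. Beck \cite{beck} showed that the remainder of any measurable set is $o((\log T)^{3+\varepsilon})$ for almost all $\alpha$, and Drmota \cite{drmota} showed that for axis-parallel rectangles it is bounded. Grepstad and Larcher \cite{grla} then obtained bounded remainder for two large classes of sets. Their hypothesis on $\alpha=[a_0;a_1,a_2,\ldots]$, with convergents $p_l/q_l$, is
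\begin{equation}
\label{eq:cond}
 A(\alpha):=\sum_{l=0}^{\infty}\frac{a_{l+1}}{q_l^{1/2}}\sum_{k=1}^{l+1}a_k<\infty .
\end{equation}
Our aim is a short proof of their two main theorems \cite[Theorems 1.3 and 1.4]{grla}, which we state in full.

\begin{theorem}
\label{thm:poly}
Suppose that $\alpha>0$ satisfies \eqref{eq:cond}, as almost every $\alpha$ does. If $S\subset I^2$ is a polygon, convex or not, none of whose edges has slope $\alpha$, then $S$ is a bounded remainder set for $(\alpha,\vx)$ for all $\vx\in I^2$.
\end{theorem}

\begin{theorem}
\label{thm:curved}
Suppose that $\alpha>0$ satisfies \eqref{eq:cond}. If $S\subset I^2$ is convex and $\partial S$ is a $C^2$ curve of everywhere positive curvature, then $S$ is a bounded remainder set for $(\alpha,\vx)$ for all $\vx\in I^2$.
\end{theorem}

Examples in \cite{grla} show that one can neither admit edges of slope $\alpha$ nor admit all irrational slopes. We do not revisit these examples. Our constants are explicit, so the uniform bounds of \cite{grla} for discs and of \cite{drmota} for rectangles also follow.

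\begin{corollary}
\label{cor:uniform}
For all $\vx\in I^2$ and $T>0$, the quantity $|\Delta_T(S,\alpha,\vx)|$ is at most $2+24A(\alpha)$ if $S\subset I^2$ is a disc, and at most $2+12\alpha^{-1/2}A(\alpha)$ if $S\subset I^2$ is an axis-parallel rectangle.
\end{corollary}

We know of two earlier approaches. Both begin, as we do, by replacing $\Delta_T$ with a sum $\tau_N(y)=\sum_{k<N}\tau(y+k\alpha)$, where $\tau$ is the periodized chord length of $S$. Grepstad and Larcher compare pieces of the orbit with rational grids and compute the displacement of each point. They control the displacements by discrepancy estimates for a second rotation and by the Koksma--Hlawka inequality in one and two dimensions. Borda \cite{borda} expands $\tau$ in a Fourier series. He treats convex polygons, for more slopes than \eqref{eq:cond} allows, and polytopes in higher dimensions. His method can be carried over to curved sets by means of Podkorytov's estimate \cite{podk} for Fourier transforms of concave functions. That route requires the decay of the Fourier coefficients, pointwise Fourier inversion, and an estimate for a series with small denominators.

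The proof below needs none of these tools. It starts from the cocycle identity
\[
 \tau_N(y+M\alpha)-\tau_N(y)=\tau_M(y+N\alpha)-\tau_M(y),
\]
whose two sides are the same sum over an $M\times N$ rectangle. We cut the rectangle into blocks of size $q_l\times q_m$ and telescope each block along its \emph{longer} side. What remains is a sum of a very small increment of $\tau$, to which the Denjoy--Koksma inequality applies. Adding up the blocks produces exactly the series \eqref{eq:cond}.

The separate ingredients are known. The reduction to $\tau$ and the use of Ostrowski's expansion are taken from \cite{grla}. The identity above and the Denjoy--Koksma inequality \cite[Chapter VI]{herman} are classical. The way we split the increment of a concave function into three ranges is close to an argument of Brandolini and Travaglini \cite[Section 3]{brtr}. What we have not seen elsewhere is the two-sided block argument of Proposition \ref{prop:main}.

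Finally, it is asked in \cite{grla} whether smoothness and curvature can be dropped when the exceptional slopes may depend on the set. The best result in this direction that we know is the bound $o((\log T)^{1+\varepsilon})$ of Goering and Weiss \cite{gowe}. A few more lines give a positive answer.

\begin{theorem}
\label{thm:convex}
Let $S\subset I^2$ be any convex set. For almost all $\alpha>0$, it is a bounded remainder set for $(\alpha,\vx)$ for all $\vx\in I^2$.
\end{theorem}

Section \ref{sec:proofs} proves Theorems \ref{thm:poly} and \ref{thm:curved} and Corollary \ref{cor:uniform}, assuming only the basic properties of convergents. Theorem \ref{thm:convex} is derived in Section \ref{sec:convex}.

\section{Preliminaries and proofs of Theorems \ref{thm:poly} and \ref{thm:curved}}
\label{sec:proofs}

\subsection{Continued fractions}
Let $\alpha$ be irrational. The integers $p_l$ and $q_l$ are coprime, we have $q_0=1$, $q_1=a_1$ and $q_{l+1}=a_{l+1}q_l+q_{l-1}$, and
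\begin{equation}
\label{eq:delta}
 \delta_l:=q_l\alpha-p_l\quad\text{satisfies}\quad 0<|\delta_l|<\frac1{q_{l+1}}\leq\frac1{a_{l+1}q_l}\leq\frac1{q_l};
\end{equation}
see \cite{khinchin}. Since $q_{l+1}\leq(a_{l+1}+1)q_l$, the greedy algorithm writes any integer $N\geq0$ as $\sum_l b_lq_l$ with $0\leq b_l\leq a_{l+1}$. This is the \emph{Ostrowski expansion} of $N$.

The next two lemmas are standard, and we include their proofs.

\begin{lemma}
\label{lem:metric}
Almost every $\alpha$ satisfies \eqref{eq:cond}.
\end{lemma}

\begin{proof}
Let $\norm{\cdot}$ be the distance to the nearest integer. In any unit interval, the set of $\alpha$ with $\norm{q\alpha}<q^{-9/8}$ has measure at most $2q^{-9/8}$. By the Borel--Cantelli lemma, for almost every $\alpha$ there is a $C$ with $\norm{q\alpha}\geq q^{-9/8}/C$ for all $q\geq1$. Then \eqref{eq:delta} gives $a_{l+1}\leq Cq_l^{1/8}$, so the $l$th term of \eqref{eq:cond} is at most $C^2(l+1)q_l^{-1/4}$. This is summable because $q_{l+2}\geq2q_l$.
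\end{proof}

\begin{lemma}[Denjoy--Koksma]
\label{lem:dk}
Let $g$ be $1$-periodic, with mean zero and with variation $V<\infty$ over a period. Then $\bigl|\sum_{k=0}^{q_m-1}g(y+k\alpha)\bigr|\leq V$ for all $y\in\br$ and $m\geq0$.
\end{lemma}

\begin{proof}
Write $p/q=p_m/q_m$. By \eqref{eq:delta}, for $0\leq k<q$ the point $y+k\alpha$ lies in the closed interval $J_k$ with endpoints $y+kp/q$ and $y+(kp\pm1)/q$, the sign being that of $\delta_m$. Thus $g(y+k\alpha)$ differs from $q\int_{J_k}g$ by at most the variation of $g$ on $J_k$. Now sum over $k$, noting that the $J_k$ tile $\br/\bz$ because $p$ and $q$ are coprime.
\end{proof}

\subsection{Functions of bounded remainder}
For $f:\br\to\br$, let $V_f(h)$ be the total variation on $\br$ of the increment $y\mapsto f(y+h)-f(y)$. Note that $V_f(-h)=V_f(h)$. The following proposition is the core of the proof.

\begin{proposition}
\label{prop:main}
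Let $f$ be continuous and compactly supported, and suppose that
\begin{equation}
\label{eq:var}
 V_f(h)\leq K\sqrt h\qquad(0<h\leq1).
\end{equation}
Put $\tau(y)=\sum_{n\in\bz}f(y+n)$ and $\tau_N(y)=\sum_{k=0}^{N-1}\tau(y+k\alpha)$. Then
\[
 \Bigl|\tau_N(y)-N\int_\br f\Bigr|\leq2KA(\alpha)\qquad(y\in\br,\ N\geq0).
\]
\end{proposition}

\begin{proof}
Consider the double sum
\[
 R(M,N;y)=\sum_{j=0}^{M-1}\sum_{k=0}^{N-1}\Bigl(\tau\bigl(y+(j+k+1)\alpha\bigr)-\tau\bigl(y+(j+k)\alpha\bigr)\Bigr).
\]
It is symmetric in $M$ and $N$, and telescoping in $j$ gives
\begin{equation}
\label{eq:tele}
 R(M,N;y)=\tau_N(y+M\alpha)-\tau_N(y).
\end{equation}
In particular $R(q_l,q_m;y)=\sum_{k<q_m}g(y+k\alpha)$, where $g=\tau(\cdot+\delta_l)-\tau$. This $g$ has mean zero. It is the periodization of $f(\cdot+\delta_l)-f$, so its variation over a period is at most $V_f(\delta_l)\leq Kq_l^{-1/2}$. Lemma \ref{lem:dk} gives $|R(q_l,q_m;y)|\leq Kq_l^{-1/2}$. By symmetry we may exchange $l$ and $m$, and therefore
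\begin{equation}
\label{eq:block}
 |R(q_l,q_m;y)|\leq Kq_{\max(l,m)}^{-1/2}\qquad\text{for all }l,m,y.
\end{equation}

For general $M$ and $N$, cut the ranges of $j$ and $k$ into intervals according to the Ostrowski expansions of $M$ and $N$. For each pair $(l,m)$ we get at most $a_{l+1}a_{m+1}$ blocks of size $q_l\times q_m$, and such a block with first corner $(j,k)$ contributes $R(q_l,q_m;y+(j+k)\alpha)$. By \eqref{eq:tele} and \eqref{eq:block},
\[
 |\tau_N(y+M\alpha)-\tau_N(y)|\leq K\sum_{l,m\geq0}\frac{a_{l+1}a_{m+1}}{q_{\max(l,m)}^{1/2}}\leq2KA(\alpha).
\]
The points $y+M\alpha$, $M\geq0$, are dense modulo $1$, and $\tau_N$ is continuous. Hence $|\tau_N(z)-\tau_N(y)|\leq2KA(\alpha)$ for every $z$. Integrate over $0\leq z\leq1$ and use $\int_0^1\tau_N=N\int_\br f$.
\end{proof}

Condition \eqref{eq:var} is easy to check for the two kinds of function that we will meet.

\begin{lemma}
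\label{lem:var}
A function $f$ is continuous and satisfies \eqref{eq:var} in each of the following cases.
\begin{enumerate}
\item[(a)] $f$ is continuous, compactly supported and piecewise linear, with finitely many pieces.
\item[(b)] $f\geq0$ is concave on $[y_-,y_+]$ and zero elsewhere, and
\begin{equation}
\label{eq:ends}
 f(y_-+h)\leq c\sqrt h,\qquad f(y_+-h)\leq c\sqrt h\qquad(h\geq0).
\end{equation}
\end{enumerate}
In case {\rm(b)} one can take $K=6c$.
\end{lemma}

\begin{proof}
(a) We have $V_f(h)=\int|f'(y+h)-f'(y)|\,dy$. The integrand is bounded, and it vanishes unless $[y,y+h]$ contains a break point. So $V_f(h)=O(h)$.

(b) Continuity follows from concavity and \eqref{eq:ends}. On any interval, the variation of $f$ is at most twice its maximum there. If $h\geq y_+-y_-$, this gives $V_f(h)\leq4\max f\leq4c\sqrt h$. Otherwise, consider $f(y+h)-f(y)$ on three ranges. For $y\leq y_-$ it equals $f(y+h)$. For $y\geq y_+-h$ it equals $-f(y)$. In between, by concavity, it decreases from $f(y_-+h)$ to $-f(y_+-h)$. By \eqref{eq:ends}, each range contributes at most $2c\sqrt h$ to $V_f(h)$.
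\end{proof}

\subsection{Proof of Theorems \ref{thm:poly} and \ref{thm:curved}}
Fix $\alpha$, and use coordinates $(u,v)$ in the plane. The \emph{chord function} of $S\subset I^2$ is
\[
 f_S(y)=\int_\br\chi_S(u,y+\alpha u)\,du .
\]
It measures, in the coordinate $u$, the part of $S$ on the line $v-\alpha u=y$. It has compact support, $0\leq f_S\leq1$, and $\int_\br f_S=\lambda(S)$.

\begin{lemma}
\label{lem:reduce}
If $f_S$ is continuous and satisfies \eqref{eq:var}, then
\[
 |\Delta_T(S,\alpha,\vx)|\leq2+2KA(\alpha)\qquad(\vx\in I^2,\ T>0).
\]
\end{lemma}

\begin{proof}
Put $y=x_2-\alpha x_1$ and $\varphi(s)=\chi_S(\{s\},\{y+\alpha s\})-\lambda(S)$. Then $|\varphi|\leq1$ and $\Delta_T=\int_{x_1}^{x_1+T}\varphi$. So $\Delta_T$ differs by at most $2$ from $\int_0^N\varphi$, where $N=\lfloor x_1+T\rfloor$. Let $\tau$ be the periodization of $f_S$. Since $\chi_S(u,\{v\})=\sum_n\chi_S(u,v+n)$, we have $\int_k^{k+1}\varphi=\tau(y+k\alpha)-\lambda(S)$ for each integer $k$. Hence $\int_0^N\varphi=\tau_N(y)-N\lambda(S)$, and Proposition \ref{prop:main} applies.
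\end{proof}

In view of Lemmas \ref{lem:metric} and \ref{lem:reduce}, it remains to see that $f_S$ falls under Lemma \ref{lem:var}.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Each line of slope $\alpha$ meets $\partial S$ in a finite set, so $f_S$ is continuous by dominated convergence. As long as the line $v-\alpha u=y$ moves without hitting a vertex, it crosses the same edges in the same order. The $u$-coordinates of the crossings are affine functions of $y$, and $f_S(y)$ is their alternating sum. Thus we are in case (a) of Lemma \ref{lem:var}.
\end{proof}

For a nonempty convex set $S$, let $y_-$ and $y_+$ be the infimum and supremum of $v-\alpha u$ on $S$. Then $f_S$ vanishes outside $[y_-,y_+]$, and it is concave on this interval by convexity of $S$. So only \eqref{eq:ends} needs to be checked.

\begin{proof}[Proof of Theorem \ref{thm:curved}]
As $\partial S$ contains no segment, it has exactly one point $P=(u_0,v_0)$ with $v_0-\alpha u_0=y_-$. Near $P$ it is the graph of a $C^2$ function $v=\psi(u)$ with $\psi'(u_0)=\alpha$ and $\psi''(u_0)>0$. The quotient
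\[
 \frac{(u-u_0)^2}{v-\alpha u-y_-}
\]
is continuous on $\partial S\setminus\{P\}$, and by Taylor's formula it tends to $2/\psi''(u_0)$ at $P$. It is therefore bounded, say by $C^2$. Both ends of the chord on the line $v-\alpha u=y_-+h$ then satisfy $|u-u_0|\leq C\sqrt h$, so $f_S(y_-+h)\leq2C\sqrt h$. The same argument applies at $y_+$, which proves \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
In a disc of radius at most $1/2$, a chord at distance at most $h$ from a parallel tangent has length at most $2\sqrt h$. So \eqref{eq:ends} holds with $c=2$. For an axis-parallel rectangle, both values in \eqref{eq:ends} are at most $\min(1,h/\alpha)$, so we may take $c=\alpha^{-1/2}$. Now use Lemma \ref{lem:reduce} with $K=6c$.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}
\label{sec:convex}
We use the one-dimensional case of Alexandrov's theorem \cite[Section 6.4]{evga}: a convex function $\br\to\br$ has a Taylor expansion of second order at almost every point.

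\begin{proof}[Proof of Theorem \ref{thm:convex}]
We may assume that $S$ is nonempty. By Lemmas \ref{lem:metric}, \ref{lem:var} and \ref{lem:reduce}, it is enough to prove \eqref{eq:ends} for $f_S$ for almost all $\alpha$.

The function $y_+(\alpha)=\sup_{(u,v)\in S}(v-\alpha u)$ is convex on $\br$. Hence, for almost every $\alpha$, there are $w\in\br$ and $C>0$ such that
\[
 y_+(\alpha+s)\leq y_+(\alpha)+ws+Cs^2\qquad(|s|\leq1).
\]
Let $0<h\leq1$, and let $(u,v)\in S$ satisfy $v-\alpha u\geq y_+(\alpha)-h$. For $|s|\leq1$ we get
\[
 y_+(\alpha)-h-su\leq v-(\alpha+s)u\leq y_+(\alpha)+ws+Cs^2,
\]
that is, $-s(u+w)\leq h+Cs^2$. The choices $s=\pm\sqrt h$ give $|u+w|\leq(1+C)\sqrt h$. Consequently
\[
 f_S(y)\leq2(1+C)\sqrt h\qquad\text{for all }y\geq y_+(\alpha)-h.
\]
This extends to $h=0$ by letting $h\to0$, and to $h>1$ because $f_S\leq1$. We have proved the second inequality in \eqref{eq:ends}. The first follows, for almost every $\alpha$, from the same argument applied to $-S$.
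\end{proof}

\end{document}
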